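\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Scattering Theory beyond the First Moment]{Scattering Theory for Jacobi Operators with
Quasi-Periodic Background beyond the First Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

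\begin{abstract}
We solve the inverse scattering problem for Jacobi operators with a quasi-periodic
finite-gap background without assuming a finite first moment. We give necessary and
sufficient conditions for the scattering data of the operators whose local distance $d(n)$
to the isospectral torus satisfies $\sum_{|n|\ge N}d(n)=o(1/N)$. This class contains all
perturbations of size $o(n^{-2})$, whereas for size $O(n^{-2})$ the data no longer
determine the operator. We also show that uniqueness holds among the perturbations which
are summable with a concave weight $\omega$ if and only if $\sum\omega(n)/n^2=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The inverse scattering problem asks which reflection coefficients, eigenvalues, and norming
constants belong to a Jacobi operator
\begin{equation}
Hu(n)=a(n)u(n+1)+a(n-1)u(n-1)+b(n)u(n),\qquad a(n)>0,\ b(n)\in\R,
\end{equation}
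whose coefficients approach those of a background $H_q$, and whether these data fix $H$.
The traditional hypothesis is a finite first moment,
\begin{equation}\label{first}
\sum_{n\in\Z}|n|\big(|a(n)-a_q(n)|+|b(n)-b_q(n)|\big)<\infty .
\end{equation}
For a constant background both questions were answered by Guseinov \cite{gu}; see
Marchenko \cite{mar} for Schr\"odinger operators. For a quasi-periodic finite-gap background,
a characterization of the data under \eqref{first}, with uniqueness, is the main theorem of
Egorova, Michor, and Teschl \cite{emt}. These authors later reported an error in the proof of
\cite[Lemma~7.3]{emt}. Their corrected conditions \cite{emt2}, which also cover steplike
backgrounds, are necessary and sufficient for second and higher moments. For the first moment
they are necessary, but are only shown to produce a summable perturbation.

Less is known without \eqref{first}. Volberg and Yuditskii \cite{voyu} treat the Szeg\H{o}
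class and relate uniqueness to a matrix $A_2$ condition on the spectral density. For constant
backgrounds there are characterizations for Ryckman's class on the half line \cite{gky}, for Miura
potentials \cite{hmp}, and for integrable reflectionless potentials \cite{hmm}. Grudsky and Rybkin
\cite{gr} prove uniqueness under assumptions on the Jost solutions and the data, and Rybkin \cite{ry}
studies integrable potentials supported on a half line. On the other hand, Abraham, DeFacio, and
Moses \cite{adm} found two Schr\"odinger potentials of size $O(x^{-2})$ with the same data.

We extend both parts of the main theorem of \cite{emt}. Following an idea of Damanik, Killip,
and Simon \cite{dks}, we measure the local distance of $H$ to the isospectral torus $\T$ of
$H_q$. If $g$ is the number of gaps, let
\begin{equation}\label{defd}
d(n)=\min_{J\in\T}\sum_{|m-n|\le g+2}\big(|a(m)-a_J(m)|+|b(m)-b_J(m)|\big).
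\end{equation}
Our first result (Theorem~\ref{thmmain}) is a bijection between the operators which tend to
$H_q$ and satisfy
\begin{equation}\label{tail}
\sum_{|n|\ge N}d(n)=o(1/N),\qquad N\to\infty,
\end{equation}
and an explicit set of scattering data. Condition \eqref{tail} follows from \eqref{first},
and it also holds for every perturbation of size $o(n^{-2})$. The theorem further characterizes
$\sum|n|^sd(n)<\infty$ for each real $s\ge1$. Thus, in terms of $d$, no moment is lost
between the direct and the inverse problem, even for $s=1$. The bijection fails on every background
if $o$ is replaced by $O$.

Our second result (Theorem~\ref{thmweight}) finds the exact range of uniqueness. Replace
$|n|$ in \eqref{first} by a concave weight $\omega(|n|)$. Then the data determine $H$ within
the resulting class if and only if
\[
\sum_{n\ge1}\frac{\omega(n)}{n^2}=\infty .
\]
So a weight growing like $n/\log n$ suffices, and one growing like $n/\log^{1+\eps}n$ does not.
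To our knowledge both results are new even for a constant background.

Two things are not done here. For $g\ge1$ we do not single out the data corresponding to
\eqref{first} within our larger class, and outside \eqref{tail} we prove uniqueness but no
characterization.

The paper is organized as follows. Section~\ref{secQP} shows that $d$ is comparable to certain
Laurent coefficients of the Green function. Section~\ref{secBA} contains two expansions for the
Baker--Akhiezer function. Sections~\ref{secJS} and \ref{secSM} study the Jost solutions, which may now
be unbounded at the band edges, and the scattering matrix. Section~\ref{secGLM} treats the
Gel'fand--Levitan--Marchenko equation in the Hilbert space setting of \cite{voyu}. Its key step
is a trace formula in the spirit of Deift and Trubowitz \cite{dt}, which compares $d$ with the
Fourier coefficients of the data. Section~\ref{secINV} proves the characterization, and
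Section~\ref{secU} determines the threshold for uniqueness.

\section{Quasi-periodic finite-gap operators and the isospectral torus}
\label{secQP}

Fix $g\ge0$ and $E_0<\dots<E_{2g+1}$, and put $\Sigma=\bigcup_{j=0}^g[E_{2j},E_{2j+1}]$. Let $\M$ be the
Riemann surface of $y^2=R_{2g+2}(z)=\prod_l(z-E_l)$, and let $p\mapsto p^*$ exchange its sheets. We identify
the upper sheet, where $y\sim-z^{g+1}$, with $\Omega=(\C\cup\{\infty\})\setminus\Sigma$. Its
oriented boundary $\partial\Omega$ consists of both sides of the bands.

The set $\T$ of finite-gap operators with spectrum $\Sigma$ is parametrized by the Dirichlet data
$\hat\mu_1,\dots,\hat\mu_g\in\M$, with projections $\mu_j\in[E_{2j-1},E_{2j}]$. The Abel map makes $\T$ a
flat torus of dimension $g$. The shift $S$ acts on it by translation, and $a_J(0)$, $b_J(0)$ are smooth
in $J\in\T$. We write $\tau$ for the difference expression of $H$ and
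$W_n(u,v)=a(n)(u(n)v(n+1)-u(n+1)v(n))$.

Fix $H_q\in\T$. Let $\psi_q(p,n)$ be its Baker--Akhiezer function, with $\psi_q(p,0)=1$, and
$\psi_q^*(p,n)=\psi_q(p^*,n)$. The restrictions $\psi_{q,+}$, $\psi_{q,-}$ of $\psi_q$, $\psi_q^*$ to
$\ol\Omega$ are the Weyl solutions. Let $\Pi_n(z)=\prod_j(z-\mu_j(n))$, where $\mu_j(n)$ belongs to $S^nH_q$, and
$\Pi=\Pi_0$. We use the following facts; see \cite[Sections~2, 3]{emt} and \cite[Chapters~8, 9]{tjac}.

\begin{itemize}
\item[(B1)] $\psi_q(\cdot,n)$ is meromorphic on $\M$ and has order $\pm n$ at $\infty_\pm$. Its other poles are
at most simple and lie among the $\hat\mu_j$. We have $\psi_q^*=\ol{\psi_q}$ on $\partial\Omega$, and
\[
\Pi\,\psi_q(n)\psi_q^*(n)=\Pi_n,\qquad W(\psi_q^*,\psi_q)=y/\Pi .
\]
\item[(B2)] The $\psi_q(n)$, $n\in\Z$, form an orthonormal basis of $L^2(\nu)$, where $\nu$ is the
positive measure $d\nu=\Pi\,dz/(2\pi\I y)$ on $\partial\Omega$.
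\item[(B3)] Near each finite point of $\M$ the theta function formula for the Baker--Akhiezer function of
$J\in\T$ reads
\[
\psi_J(p,n)=w(p)^n\,e(p,S^nJ)/e(p,J).
\]
Here $e$ is smooth in $(p,J)$ and holomorphic in $p$. Its zeros are simple and are the Dirichlet points of $J$.
The function $w$ is holomorphic, $|w|<1$ in $\Omega$, and $|w(p)w(p^*)|=1$. Near a band edge $E$ we
have $w=w(E)\E^{\I\zeta}$ with a local parameter $\zeta$. It satisfies $\zeta(p^*)=-\zeta(p)$, the set $\Omega$ corresponds to
$\im\zeta>0$, and $\zeta^2$ is a real analytic coordinate for $z$ near $E$.
\end{itemize}

The reflection $n\mapsto-n$ preserves $\T$ and exchanges the two Weyl solutions, so we only prove
statements with the sign $+$. Constants $C$ and window sizes $L$ may change from line to line.

Let $H$ be a bounded Jacobi operator with Weyl solutions $u_\pm$ and Green function $G$. For large $z$ put
\begin{equation}\label{defU}
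U(z,i,j)=y\,\frac{u_-(i)u_+(j)+u_-(j)u_+(i)}{2W(u_-,u_+)},
\end{equation}
and let $c(i,j)$ be the coefficient of $z^{-1}$ in its Laurent series. For $i\le j$, the function
$2(G-U/y)$ is the value at $j$ of the solution with values $0$, $1/a(i)$ at $i$, $i+1$. Hence $c(i,j)$
is a polynomial in the $a(m)^{\pm1}$, $b(m)$ with $m$ at bounded distance from $[i,j]$. For $H=H_q$,
\begin{equation}\label{Uq}
2U(i,j)=\Pi\big(\psi_q^*(i)\psi_q(j)+\psi_q^*(j)\psi_q(i)\big)
\end{equation}
is a polynomial in $z$. So $c$ vanishes on $\T$.

\begin{lemma}\label{lemtorus}
Let $H$ be bounded, let $a-a_q\to0$ and $b-b_q\to0$ as $n\to+\infty$, and let $J_n$ attain the minimum in \eqref{defd}.

(i) $\dist(J_n,J_{n+1})\le C(d(n)+d(n+1))$, and $J_n\to H_q$ as $n\to+\infty$.

(ii) For every $L$ there are $L'$, $C$ such that $|c(i,j)|\le C\sum_{|m-n|\le L'}d(m)$ whenever
$|i-n|,|j-n|\le L$ and $n$ is large.

(iii) There are $L$, $C$ such that $d(n)\le C\sum_{|i-n|,|j-n|\le L}|c(i,j)|$ for large $n$.
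\end{lemma}

\begin{proof}
We use the Jacobi--Mumford description of $\T$ by triples of polynomials. Let $U_0=U(n,n)$,
$U_1=U(n+1,n+1)$, and $U_2=2a(n)U(n,n+1)$. By \eqref{defU},
\begin{equation}\label{mum}
U_2^2-4a(n)^2U_0U_1=R_{2g+2},
\end{equation}
\begin{equation}\label{ratio}
\frac{u_+(n+1)}{u_+(n)}=\frac{U_2+y}{2a(n)U_0},\qquad \frac{u_-(n)}{u_-(n+1)}=\frac{U_2+y}{2a(n)U_1}.
\end{equation}
The polynomial parts $P_0,P_1,P_2$ of $U_0,U_1,U_2$ are monic of degrees $g,g,g+1$. The vector
$\mathbf P_n(H)=(a(n),P_0,P_1,P_2)\in\R^{3g+2}$ depends polynomially on the $a(m)$, $b(m)$ with
$|m-n|\le g+1$. On $\T$ we have $U_k=P_k$, and for $n=0$ the Dirichlet data are recovered smoothly
from $P_0(\mu_j)=0$ and $y(\hat\mu_j)=P_2(\mu_j)$. So $\mathbf P_0$ is an embedding of $\T$. Since $S$ is an isometry,
(i) follows. By (i), on any fixed window around $n$ the coefficients of $H$ and $J_n$ differ by at most
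$C\sum_{|m-n|\le L'}d(m)$. Since $c=0$ for $J_n$, this gives (ii).

For (iii), note that $R_{2g+2}$ and its derivative are coprime. Hence \eqref{mum} and its derivative
yield an identity
\begin{equation}\label{bezout}
\beta_0P_0+\beta_1P_1+\beta_2P_2=1\qquad\text{on }\T,
\end{equation}
where the polynomials $\beta_k$ have uniformly bounded degrees and coefficients. Consider the map
$\mathcal Q(\mathbf P)=P_2^2-4a^2P_0P_1-R_{2g+2}$ into the polynomials of degree at most $2g+1$.
At a point of $\mathbf P_0(\T)$ every such polynomial has the form $\sum_k q_kP_k$, by \eqref{bezout}.
Reducing $q_1$ modulo $P_0$ and then $q_0$ modulo $P_2$, we get $\deg q_1<g$ and $\deg q_0\le g$, and
therefore $\deg q_2\le g$. This says that the differential of $\mathcal Q$ is onto. So near
$\mathbf P_0(\T)$ the zero set of $\mathcal Q$ is a manifold of dimension $g$, which must be
$\mathbf P_0(\T)$, and $\dist(\mathbf P,\mathbf P_0(\T))\le C|\mathcal Q(\mathbf P)|$.

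Let $\eps$ denote the sum in (iii). Since $U$ solves $\tau U=zU$ in each variable, the coefficient
of $z^{-1-k}$ in $U(i,j)$ is $(\tau^kc(\cdot,j))(i)$. Hence any prescribed finite number of coefficients
of negative powers in $U_0,U_1,U_2$ are $O(\eps)$, if $L$ is large enough. By \eqref{mum} we get
$\mathcal Q(\mathbf P_n(H))=O(\eps)$. So for large $n$ there is $J\in\T$ with
$\mathbf P_n(H)-\mathbf P_n(J)=O(\eps)$. By the continued fraction expansions of \eqref{ratio}, the
coefficients in the window $|m-n|\le g+2$ are smooth functions of $a(n)$ and finitely many
Laurent coefficients of the $U_k$. Thus those of $H$ and $J$ differ by $O(\eps)$.
\end{proof}

In particular, enlarging the window in \eqref{defd} affects none of our conditions on $d$.

\section{Expansions in terms of the Baker--Akhiezer function}
\label{secBA}

Write $\Pi=D_+D_-$, where $D_+$ collects the factors $z-\mu_j$ with $\hat\mu_j\in\ol\Omega$.
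Call a meromorphic function $h$ on $\Omega$ \emph{regular} if near $\partial\Omega$ it is holomorphic and
of Smirnov class. For regular $h\in L^1(\nu)$ the residue theorem holds,
\begin{equation}\label{resthm}
\int h\,d\nu=\sum_{p\in\Omega}\res_p\frac{h\,\Pi}{y}\,dz .
\end{equation}
The residue at $\infty$ equals $h(\infty)$ if this is finite. Let $\Hs^\pm_n$ be the closed span
of the $\psi_{q,\pm}(m)$, $\pm m\ge\pm n$. By (B2) and \eqref{resthm} it is the Hardy space of all regular
$h\in L^2(\nu)$ for which $D_\pm h$ has no finite poles and $h=O(z^{\mp n})$ at $\infty$.

For a constant background, $\psi_q(l)\psi_q(m)$ depends only on $l+m$. The next lemma replaces this fact.

\begin{lemma}\label{lemprod}
There are $L$, $C$ such that for all $l,m,n\in\Z$,
\[
\psi_q(l)\psi_q(m)=\sum_{i\in\{n,n+1\}}\ \sum_{|i+j-l-m|\le L}t_{ij}\,\psi_q(i)\psi_q(j)
\]
with constants $|t_{ij}|\le C$.
\end{lemma}

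\begin{proof}
By \eqref{Uq} and \eqref{bezout} we have $1=\psi_q(n)\eta_n+\psi_q(n+1)\eta_{n+1}$, where $\eta_i/\Pi$ is a
combination of $\psi_q^*(n)$ and $\psi_q^*(n+1)$ with polynomial coefficients of bounded degree and size.
Put $h_i=\psi_q(l)\psi_q(m)\eta_i$. On $\partial\Omega$ we have $|\psi_q|\le C|\Pi|^{-1/2}$ by (B1), hence
$|h_i|\le C|\Pi|^{-1/2}$. So the Fourier coefficients $t_{ij}=\int h_i\psi_q^*(j)d\nu$ are bounded.
The differential $h_i\psi_q^*(j)\Pi\,dz/y$ has no finite poles. If $|i+j-l-m|>L$, it is also holomorphic at
one of the points $\infty_\pm$, and Cauchy's theorem on that sheet gives $t_{ij}=0$.
\end{proof}

\begin{lemma}\label{lemY}
We have $y\psi_q(m)=\sum_{|j-m|\le g+1}Y(m,j)\psi_q(j)$ with bounded constants $Y(m,j)$. If $x(m)\to0$ as
$m\to+\infty$, then $|x(m)|\le C\sum_{j>m}|(Yx)(j)|$.
\end{lemma}

\begin{proof}
The expansion follows as in the last proof. Comparing leading terms at $\infty_\pm$ shows that
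$|Y(m,m\pm(g+1))|$ are products of $g+1$ values of $a_q$. So $Yx=0$ is a recurrence of order $2g+2$ whose
extreme coefficients are bounded away from zero. It is solved by the sequences
$x_l(n)=w(E_l)^ne(E_l,S^nH_q)$, $0\le l\le 2g+1$. By (B1) and (B3), the Wronskian of $e\psi_q$ and
$e^*\psi_q^*$ has only a simple zero at $E_l$, so $x_l\ne0$. Since $\tau_qx_l=E_lx_l$, the $x_l$ are linearly
independent, and their Casorati matrix is invertible. This holds for every $H_q\in\T$. Up to unimodular
column factors, the Casorati matrix at $n$ is a continuous function of $S^nH_q$. So it is bounded and has a
bounded inverse, and variation of constants gives the estimate.
\end{proof}

\section{Existence of Jost solutions}
\label{secJS}

Our weakest assumption on $H$ is
\begin{equation}\label{summ}
\lim_{|n|\to\infty}\big(|a(n)-a_q(n)|+|b(n)-b_q(n)|\big)=0,\qquad \sum_{n\in\Z}d(n)<\infty .
\end{equation}
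The characterization concerns the following class.

\begin{hypo}\label{hypH}
$H$ satisfies \eqref{summ} and $\sum_{|n|\ge N}d(n)=o(1/N)$.
\end{hypo}

The statements on $\psi_+$ in this section only use these conditions at $+\infty$. Put $v(n)=d(n)+d(n+1)$ and
$\sigma(n)=\sum_{m\ge n}v(m)$. Then $\dist(J_n,H_q)\le C\sigma(n)$ by Lemma~\ref{lemtorus}.

\begin{theorem}\label{thmjost}
Assume \eqref{summ}. Away from the band edges there are unique solutions of $\tau\psi=z\psi$ with
$\psi_\pm(z,n)=\psi_{q,\pm}(z,n)+o(|w|^{\pm n})$ as $n\to\pm\infty$. The solutions $\hat\psi_\pm=D_\pm\psi_\pm$ are
nontrivial, holomorphic in $\C\setminus\Sigma$, and continuous up to $\partial\Omega$ except at the edges.
The quotient $\psi_\pm(z,n)/\psi_{q,\pm}(z,n)$ is holomorphic at $\infty$, with a value $A_\pm(n)>0$.
\end{theorem}

\begin{proof}
We work near a finite point of $\ol\Omega$. Let $\Phi=(e(p,J),w(p)e(p,SJ))^\top$, and let $\Phi^*$, $w^*$
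be the values at $p^*$. By (B1) and (B3), $\det(\Phi,\Phi^*)/y$ has no zeros. Away from the edges put
\[
\Psi=(\Phi,\Phi^*),\qquad Q=\operatorname{diag}(1,w/w^*),
\]
and near an edge put
\[
\Psi=\Big(\Phi,\frac{\Phi^*-\Phi}{\zeta}\Big),\qquad
Q=\begin{pmatrix}1&(\E^{2\I\zeta}-1)/\zeta\\0&\E^{2\I\zeta}\end{pmatrix}.
\]
Then $\Psi(p,J)^{\pm1}$ is smooth, and holomorphic in $p$. The substitution
$(u(n),u(n+1))^\top=w^n\Psi(p,S^nJ)\xi_n$ turns $\tau_Ju=zu$ into $\xi_n=Q\xi_{n+1}$. For $H$ we let the
frame move along the torus,
\[
(u(n),u(n+1))^\top=w^n\Psi(p,S^nJ_n)\xi_n .
\]
By Lemma~\ref{lemtorus}(i), the equation $\tau u=zu$ becomes
\begin{equation}\label{system}
\xi_n=(Q+B_n)\xi_{n+1},\qquad \|B_n\|\le Cv(n),
\end{equation}
with $B_n$ holomorphic in a full neighborhood of our point. On $\ol\Omega$ the powers $Q^k$, $k\ge0$, are bounded
away from the edges, and $\|Q^k\|\le C\min(k+1,|\zeta|^{-1})$ near an edge. With $\mathbf e=(1,0)^\top$, the Volterra
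equation
\begin{equation}\label{volt}
\xi_n=\mathbf e+\sum_{m\ge n}Q^{m-n}B_m\xi_{m+1}
\end{equation}
is therefore solved by iteration. We get $|\xi_n-\mathbf e|\le C\sigma(n)$ away from the edges, and
\begin{equation}\label{xibound}
|\xi_n-\mathbf e|\le\exp\Big(C\sum_{m\ge n}\min(m-n+1,|\zeta|^{-1})\,v(m)\Big)-1
\end{equation}
near an edge. The corresponding solution $u=f_+$ is nontrivial and satisfies
\begin{equation}\label{fdiff}
|f_+(n)-w^ne(p,S^nH_q)|\le C|w|^n\big(|\xi_n-\mathbf e|+\sigma(n)\big).
\end{equation}
Set $\psi_+=f_+/e(p,H_q)$. A solution which is $o(|w|^n)$ satisfies the homogeneous Volterra equation and hence
vanishes. This gives uniqueness, and shows that the local definitions agree.

On a large circle we have $\psi_+(N)/\psi_{q,+}(N)=1+O(\sigma(N))$. So $\psi_+(n)/\psi_{q,+}(n)$ is the uniform limit there of
$\frac{\psi_+(n)}{\psi_+(N)}\frac{\psi_{q,+}(N)}{\psi_{q,+}(n)}$. These functions are finite products of quotients of Weyl
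functions. They are holomorphic and zero free outside the circle, and positive at $\infty$. The maximum principle and
Hurwitz's theorem finish the proof.
\end{proof}

By uniqueness, $\psi_\pm(\bar z)=\ol{\psi_\pm(z)}$. Near an edge we keep the notation $f_+=e(p,H_q)\psi_+$, and we put
$f_-=e(p^*,H_q)\psi_-$.

\begin{lemma}\label{lemedge}
Assume Hypothesis~\ref{hypH}.

(i) $\|\psi_\pm(n)-\psi_{q,\pm}(n)\|_{L^2(\nu)}=o(|n|^{-1/2})$ as $n\to\pm\infty$.

(ii) For each edge $E$ there are nontrivial solutions $u^0_\pm$ of $\tau u=Eu$ such that, for fixed $n$ and $\eps>0$,
\[
f_\pm(\zeta,n)=\vartheta_\pm(\zeta)\big(u^0_\pm(n)+O(|\zeta|^{1-\eps})\big),\qquad \zeta\to0,\ \im\zeta\ge0 .
\]
Here $|\vartheta_\pm(\zeta)|=|\zeta|^{o(1)}$, and $\vartheta_\pm(-\zeta)/\vartheta_\pm(\zeta)\to1$ for real $\zeta$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and choose $n_0\ge1$ with $\sigma(n)\le\eta/n$ for $n\ge n_0$. The constants $C$, $C_0$ below do
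not depend on $\eta$ or $n_0$. Let $N=\lceil1/|\zeta|\rceil$.

(i) The sum in \eqref{xibound} is at most $\sum_{0\le j<N}\sigma(n+j)\le2\eta\log(1+N/n)$. Thus
$|\xi_n-\mathbf e|\le(1+2/|n\zeta|)^{C\eta}-1$. The integral of the square of this bound over real $\zeta$ is $1/n$ times a
number which tends to zero with $\eta$. Since $|e|^{-2}d\nu\asymp d\zeta$, the claim follows from \eqref{fdiff}.

(ii) Write $\xi_n=x_n(1,r_n)^\top$. Then \eqref{system} reads $x_n=\Theta_n(\zeta,r_{n+1})x_{n+1}$ and
$r_n=\Xi_n(\zeta,r_{n+1})$, where
\[
\Theta_n=1+\frac{\E^{2\I\zeta}-1}{\zeta}\,r+B_n^{11}+B_n^{12}r,\qquad
\Xi_n=\frac{\E^{2\I\zeta}r+B_n^{21}+B_n^{22}r}{\Theta_n}.
\]
As long as $r_{n+1}$ is small, $|r_n|\le|r_{n+1}|+C_0(|r_{n+1}|^2+v(n))$. For fixed $\zeta\ne0$ and large $n$, the second
row of \eqref{volt} gives $|r_n|\le C_0\sigma(n)$. If $4C_0^2\eta\le1$, downward induction yields
\[
|r_n|\le C_0\sigma(n)+C_0\sum_{m>n}|r_m|^2\le2C_0\eta/n,\qquad n\ge n_0,
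\]
uniformly in $\zeta$. For $|r|\le2C_0\eta/n$ and $\im\zeta\ge0$ we have
\[
|\Theta_n-1|+|\partial_\zeta\Theta_n|+|\partial_\zeta\Xi_n|\le\frac{C\eta}{n},\qquad
|\partial_r\Theta_n|\le C,\qquad |\partial_r\Xi_n|\le1+\frac{C\eta}{n}.
\]
Also $|x_N-1|\le C\eta$ by \eqref{xibound}. Hence $\big|\log|x_{n_0}|\big|\le C\eta\log N$ for small $\zeta$.

Let $0<|\zeta'|\le|\zeta|$ with $\im\zeta'\ge0$, and put $\Delta_n=|r_n(\zeta)-r_n(\zeta')|$. Then $\Delta_N\le C\eta/N$ and
$\Delta_n\le(1+C\eta/n)\Delta_{n+1}+C\eta/(nN)$. Therefore
\[
\Delta_n\le\frac{C\eta}{N}\Big(\frac Nn\Big)^{C\eta}\Big(1+\log\frac Nn\Big),\qquad n_0\le n\le N .
\]
So $r_{n_0}(\zeta)$ converges as $\zeta\to0$, with error $O(|\zeta|^{1-C\eta})$. For real $\zeta$ we take $\zeta'=-\zeta$ and get
\[
\Big|\log\frac{x_{n_0}(\zeta)}{x_{n_0}(-\zeta)}\Big|\le C\eta+C\sum_{n_0\le n<N}\Big(\Delta_{n+1}+\frac{\eta}{nN}\Big)\le C\eta .
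\]
Transfer matrices are analytic in $z$. Hence $f_+(\zeta,n)=x_{n_0}(\zeta)(u^0_+(n)+O(|\zeta|^{1-C\eta}))$ for each fixed $n$,
with a nontrivial solution $u_+^0$. Up to a constant factor, $u^0_+$ does not depend on $\eta$. Choose $k$ with
$u^0_+(k)\ne0$, rescale so that $u^0_+(k)=1$, and put $\vartheta_+=f_+(\cdot,k)$. Then $\vartheta_+/x_{n_0}$ has a nonzero limit. Since
$\eta$ is arbitrary, all claims follow.
\end{proof}

\section{The scattering matrix}
\label{secSM}

Assume \eqref{summ}. Then $\sigma_{ess}(H)=\Sigma$. The transmission coefficient $T=y/W(\hat\psi_-,\hat\psi_+)$ satisfies
\begin{equation}\label{green}
G(z,m,n)=\frac Ty\,\hat\psi_-(m)\hat\psi_+(n),\quad m\le n,\qquad T(\infty)A_+(n)A_-(n)=1 .
\end{equation}
So $T$ is meromorphic and zero free in $\Omega$, with simple poles exactly at the eigenvalues $\rho_j\notin\Sigma$. The
norming constants are $\gamma_{\pm,j}=\|\hat\psi_\pm(\rho_j)\|^{-2}$. Taking residues in \eqref{green} gives
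\begin{equation}\label{resid}
\res_{\rho_j}(T/y)\,\hat\psi_\mp(\rho_j)=-\gamma_{\pm,j}\hat\psi_\pm(\rho_j).
\end{equation}
On $\partial\Omega$, away from the edges, letting $n\to\pm\infty$ shows
$W(\ol{\psi_+},\psi_+)=W(\psi_-,\ol{\psi_-})=y/\Pi$. Hence there are continuous reflection coefficients with
$R_\pm(p^*)=\ol{R_\pm(p)}$ and
\begin{equation}\label{scat}
T\psi_\mp=\ol{\psi_\pm}+R_\pm\psi_\pm,\qquad |T|^2+|R_\pm|^2=1,\qquad T\ne0 .
\end{equation}
As in \cite{emt}, the \emph{scattering data} are $S_\pm(H)=\{R_\pm;(\rho_j,\gamma_{\pm,j})\}$. Under \eqref{summ} we allow
infinitely many $\rho_j$. By \eqref{resid} and \eqref{scat},
\begin{equation}\label{consist}
R_-=-\ol{R_+}\,T/\ol T,\qquad \gamma_{+,j}\gamma_{-,j}=\big(\res_{\rho_j}(T/y)\big)^2 .
\end{equation}
Put $\chi_l=-1$ if $\Pi(E_l)=0$, and $\chi_l=1$ otherwise.

\begin{lemma}\label{lemS}
Assume Hypothesis~\ref{hypH}. Then there are finitely many $\rho_j$. At each edge, as $z\to E_l$ along $\partial\Omega$,
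\begin{equation}\label{edgecond}
\frac{\log(1-|R_+|^2)}{\log|z-E_l|}\to\alpha_l\in\{0,1\},\qquad\text{and}\quad R_+\to-\chi_l\ \text{ if }\alpha_l=1 .
\end{equation}
Moreover, $T$ is regular. With the Green function $g_\Omega$ and the harmonic measure $\mathfrak h_z$ of $\Omega$,
\begin{equation}\label{PJ}
\log|T(z)|=\sum_jg_\Omega(z,\rho_j)+\frac12\int_{\partial\Omega}\log(1-|R_+|^2)\,d\mathfrak h_z .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemedge}(ii), the two half-line Weyl functions have limits in $\R\cup\{\infty\}$ as $z\to E_l$ in
$\R\setminus\Sigma$. They take every real value between consecutive poles, so their poles cannot accumulate at $E_l$.
Since $H$ is a finite rank perturbation of the decoupled operator, there are finitely many $\rho_j$.

Near an edge, $|T|\asymp|\zeta|/|W(f_-,f_+)|$. If $W(u^0_-,u^0_+)=0$, then $|W(f_-,f_+)|\le|\zeta|^{1-o(1)}$. As $|T|\le1$ on
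$\partial\Omega$, we get $\alpha_l=0$. Otherwise $|T|=|\zeta|^{1+o(1)}$, so $\alpha_l=1$, and
\[
R_+=-\frac{W(\psi_-,\ol{\psi_+})}{W(\psi_-,\psi_+)}
=-\frac{e(\zeta,H_q)}{e(-\zeta,H_q)}\,\frac{W(f_-(\zeta),f_+(-\zeta))}{W(f_-(\zeta),f_+(\zeta))}\to-\chi_l .
\]

Away from the edges, $T^{\pm1}$ is continuous up to $\partial\Omega$. Near an edge $1/T=O(\zeta^{-2})$, so $1/T$ is regular.
Choose $m\le n$ with $u^0_-(m)u^0_+(n)\ne0$. Then \eqref{green} gives $|T|\le C|G(z,m,n)|$ near the edge. Up to a bounded term,
$\zeta G$ is the Cauchy transform of a finite measure on the real $\zeta$-axis, hence of Smirnov class. So $T$ is regular
as well, and \eqref{PJ} follows.
\end{proof}

\section{The Gel'fand--Levitan--Marchenko equations}
\label{secGLM}

Call a set $S_\pm=\{R_\pm;(\rho_j,\gamma_{\pm,j})\}$ \emph{admissible} if $R_\pm$ is measurable, $R_\pm(p^*)=\ol{R_\pm(p)}$ and $|R_\pm|<1$ a.e.,
the $\rho_j$ are finitely many distinct points of $\R\setminus\Sigma$, and $\gamma_{\pm,j}>0$. For such a set define
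\begin{gather*}
\Lambda^\pm(h)=\int R_\pm h\,d\nu+\sum_j\gamma_{\pm,j}(D_\pm^2h)(\rho_j),\\
F^\pm(l,m)=\Lambda^\pm\big(\psi_{q,\pm}(l)\psi_{q,\pm}(m)\big),\qquad
\dot F^\pm(l,m)=\Lambda^\pm\big(y\,\psi_{q,\pm}(l)\psi_{q,\pm}(m)\big),
\end{gather*}
and the majorants
\begin{equation}\label{defM}
M^\pm(n)=\sup_{|l+m-2n|\le1}|F^\pm(l,m)|,\qquad \dot M^\pm(n)=\sup_{|l+m-2n|\le1}|\dot F^\pm(l,m)| .
\end{equation}
Here $F^\pm$ is the kernel of \cite{emt}, and $\dot F^\pm$ plays the role of its derivative. Until further notice we drop the
sign $+$.

The matrices $F$ and $\dot F$ are real, symmetric, and bounded on each $\ell^2([n,\infty))$. Lemma~\ref{lemprod} with
$n=0$ and Bessel's inequality show that $M,\dot M\in\ell^2(\N)$. With general $n$ the same lemma gives
\begin{equation}\label{local}
M(n)\le C\sum_{|i-n|,|j-n|\le L}|F(i,j)|,\qquad \dot M(n)\le C\sum_{|i-n|,|j-n|\le L}|\dot F(i,j)| .
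\end{equation}
Since $\dot F(l,\cdot)=YF(l,\cdot)$, Lemma~\ref{lemY} gives
\begin{equation}\label{integrate}
M(n)\le C\sum_{k\ge n}\dot M(k).
\end{equation}

On the functions in $\bigcup_n\Hs_n^+$ with real Fourier coefficients consider the form
\[
\spr{h_1}{h_2}=\int\ol{h_1}h_2\,d\nu+\Lambda(h_1h_2).
\]
It is an inner product, because $\spr hh\ge\int(1-|R|)|h|^2d\nu$. Multiplication by $z$ is symmetric and bounded for it.
We say that $\psi(n)=\sum_{m\ge n}K(n,m)\psi_q(m)\in\Hs_n^+$, with $K$ real and $K(n,n)>0$, solves the
\emph{Gel'fand--Levitan--Marchenko equation} if
\begin{equation}\label{glm}
\spr{\psi(n)}{\psi_q(m)}=\frac{\delta_{nm}}{K(n,n)},\qquad m\ge n .
\end{equation}
By positivity there is at most one solution. With $\kappa_n(m)=K(n,m)/K(n,n)$, $m>n$, the equation reads
\begin{align}
\kappa_n(m)+F(n,m)+\sum_{l>n}\kappa_n(l)F(l,m)&=0,\qquad m>n,\label{glm1}\\
1+F(n,n)+\sum_{l>n}\kappa_n(l)F(l,n)&=K(n,n)^{-2}.\label{glm2}
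\end{align}

\begin{lemma}\label{lemdirect}
Assume Hypothesis~\ref{hypH}. Then $\psi_+(n)$ solves \eqref{glm} for the data $S_+(H)$, and $M(n)=o(1/n)$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thmjost} and Lemma~\ref{lemedge} we have $\psi_\pm(n)\in\Hs_n^\pm$ and $K(n,n)=A_+(n)$. Applying \eqref{resthm} to
$T\psi_-(n)\psi_q(m)$ and using \eqref{green}--\eqref{scat} gives \eqref{glm}.

Lemma~\ref{lemedge}(i) shows $\|\kappa_n\|_2=o(n^{-1/2})$. For fixed $j$ we have $K(n,n+j)=\delta_{j0}+O(\sigma(n))$, as one sees
by moving the integral $\int(\psi_+(n)-\psi_q(n))\psi_q^*(n+j)d\nu$ to a large circle. Since $F$ is bounded on $\ell^2(\N)$,
equation \eqref{glm1} yields $\sum_{m>n}F(n,m)^2=o(1/n)$. Now let $m=n+j$ with fixed $j\ge0$, and consider the sum in \eqref{glm1} or
\eqref{glm2}. The terms with $l\le m$ are $O(\sigma(n))$, and the rest is $o(1/n)$ by the Cauchy--Schwarz inequality. So
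$F(n,n+j)=o(1/n)$, and \eqref{local} finishes the proof.
\end{proof}

\begin{lemma}\label{leminv}
Let $S_+$ be admissible with $M(n)=o(1/n)$ as $n\to+\infty$.

(i) Equation \eqref{glm} is solvable for all $n\in\Z$. With some $\eps(n)\to0$ we have, for large $n$,
\begin{equation}\label{Kest}
|K(n,m)-\delta_{nm}|\le\eps(n)\,n^{-1/8}m^{-7/8},\qquad m\ge n .
\end{equation}
There is a bounded Jacobi operator $H_+$ with $\tau_+\psi=z\psi$, and $a_+-a_q\to0$, $b_+-b_q\to0$ as $n\to+\infty$.

(ii) The function $\phi(n)=\ol{\psi(n)}+R\psi(n)$ has a regular extension to $\Omega$. The only possible finite poles of $D_-\phi(n)$ are
simple ones at the $\rho_j$, and
\begin{equation}\label{phi}
\begin{gathered}
\res_{\rho_j}\frac{D_-\phi(n)}{y}=-\gamma_j\,(D_+\psi(n))(\rho_j),\\
\frac{\phi(n)}{\psi_{q,-}(n)}(\infty)=\frac1{K(n,n)},\qquad W(\phi,\psi)=\frac y\Pi .
\end{gathered}
\end{equation}

(iii) The coefficients $c(i,j)$ of $H_+$ satisfy the trace formula
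\begin{equation}\label{trace}
c(i,j)=-\Lambda\big(y\,\psi(i)\psi(j)\big)=-\sum_{l\ge i,\ m\ge j}K(i,l)K(j,m)\dot F(l,m).
\end{equation}
\end{lemma}

\begin{proof}
(i) By Hilbert's inequality $F$ is compact on $\ell^2([n,\infty))$. So the positive definite operator $1+F$ is invertible there, and a multiple of
$(1+F)^{-1}\delta_n$ solves \eqref{glm}. We have $\sum_{l\ge1}l^{-7/8}/(l+m)\le Cm^{-7/8}$. Hence for large $n$, equation \eqref{glm1} is solved by iteration
in the norm $\sup_{m>n}m^{7/8}|\kappa_n(m)|$, in which $F(n,\cdot)$ is $o(n^{-1/8})$. This solution lies in $\ell^2$, so it is
the one found before. Together with \eqref{glm2} we obtain \eqref{Kest}.

The $\psi(n)$ are orthonormal for $\spr{\cdot}{\cdot}$. The function $z\psi(n)$ lies in $\Hs^+_{n-1}$ and is orthogonal to $\Hs^+_{n+2}$.
This gives a symmetric three term recurrence with bounded coefficients. Comparing Fourier coefficients, we find
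\begin{gather*}
a_+(n)=a_q(n)\frac{K(n+1,n+1)}{K(n,n)},\\
b_+(n)=b_q(n)+a_q(n)\kappa_n(n+1)-a_q(n-1)\kappa_{n-1}(n).
\end{gather*}
The limits now follow from \eqref{Kest}.

(ii) Equation \eqref{glm} says that for $h\in\Hs_n^+$,
\begin{equation}\label{glm3}
\int\phi(n)h\,d\nu=\frac{(h/\psi_q(n))(\infty)}{K(n,n)}-\sum_j\gamma_j\big(D_+^2\psi(n)h\big)(\rho_j).
\end{equation}
Let $Z=\prod_j(z-\rho_j)$ have degree $k$. Taking $h=Z\psi_q(m)$ with $m>n+k$ shows $Z\phi(n)\in\Hs^-_{n+k}$. This gives the extension.
Now evaluate the left side of \eqref{glm3} by \eqref{resthm}. The choice $h=Z\psi_q(m)/(z-\rho_j)$, with $m$ large and
$(D_+\psi_q(m))(\rho_j)\ne0$, gives the residue at $\rho_j$. The choice $h=\psi_q(n)$ then gives the value at $\infty$. On $\partial\Omega$ the
Wronskian $W(\phi,\psi)=W(\ol\psi,\psi)$ does not depend on $n$. It tends to $y/\Pi$ in $L^1(\nu)$, because
$\|\psi(n)-\psi_q(n)\|_{L^2(\nu)}\to0$.

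(iii) The kernel $\Pi\,\phi(\min(i,j))\psi(\max(i,j))/y$ is $O(1/z)$, and $\tau_+-z$ maps it to $\delta_{ij}$. These two properties determine its
Laurent coefficients recursively, so it is the Green function of $H_+$ near $\infty$. Thus
$2U(i,j)=\Pi(\phi(i)\psi(j)+\phi(j)\psi(i))$. On $\partial\Omega$,
\[
U(i,j)/\Pi=\re\big(\ol{\psi(i)}\psi(j)\big)+R\,\psi(i)\psi(j).
\]
Apply \eqref{resthm} to $yU/\Pi$. The first term does not contribute, since it is even under $p\mapsto p^*$ while $y$ is odd. The residue
at $\infty$ is $-c(i,j)$, and those at the eigenvalues are given by \eqref{phi}. This proves \eqref{trace}.
\end{proof}

Let $X_0$ be the Banach space of sequences on $\N$ with $N\sum_{n\ge N}|x(n)|\to0$, normed by the supremum of this expression.
For real $s\ge1$ let $X_s$ be the space with norm $\sum n^s|x(n)|$.

\begin{theorem}\label{thmequiv}
In the situation of Lemma~\ref{leminv}, let $d$ belong to $H_+$, and let $X$ be $X_0$ or $X_s$ with $s\ge1$. Then $d|_\N\in X$ if and only if
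$\dot M|_\N\in X$.
\end{theorem}

\begin{proof}
Fix $L$ large enough for Lemma~\ref{lemtorus}(iii) and \eqref{local}, and put
\[
(\mathcal Ax)(n)=n^{-1/4}\sum_{k\ge\max(1,n-L)}k^{-3/4}x(k).
\]
By Hardy's inequality $\mathcal A$ is bounded on $\ell^2(\N)$. It is also bounded on $X$, since
$\sum_{n\ge N}|\mathcal Ax(n)|\le C\sum_{k\ge N-L}|x(k)|$. Insert \eqref{Kest} into \eqref{trace} and use
$\sum_{l+m=k}(lm)^{-7/8}\le Ck^{-3/4}$, where $l,m\ge1$. For large $n$ and $|i-n|,|j-n|\le L$ this gives
\[
|c(i,j)+\dot F(i,j)|\le\eps'(n)\,(\mathcal A\dot M)(n),\qquad \eps'(n)\to0 .
\]
If $\dot M\in X$, then $d\in X$ by Lemma~\ref{lemtorus}(iii).

Conversely, let $d\in X$. By \eqref{local} and Lemma~\ref{lemtorus}(ii), for every $\theta>0$ there is $0\le x\in X$ with
$\dot M\le x+\theta\mathcal A\dot M$. Choose $\theta$ so that $\theta\mathcal A$ has norm less than one on both $\ell^2$ and $X$. Since
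$\dot M\in\ell^2$ and $\mathcal A$ preserves positivity, iteration gives $\dot M\le\sum_{k\ge0}(\theta\mathcal A)^kx\in X$.
\end{proof}

We now restore the signs and collect the properties of the data.

\begin{hypo}\label{hypS}
The set $S_+=\{R_+;(\rho_j,\gamma_{+,j})\}$ satisfies the following conditions.

(i) It is admissible. Away from the band edges, $R_+$ is continuous and $|R_+|<1$.

(ii) Condition \eqref{edgecond} holds at every band edge.

(iii) There is a single valued meromorphic function $T$ on $\Omega$ which satisfies \eqref{PJ} and $T(\infty)>0$.

(iv) With $S_-$ defined by \eqref{consist}, the majorants \eqref{defM} satisfy
\[
\sum_{\pm n\ge N}\dot M^\pm(n)=o(1/N),\qquad N\to\infty .
\]
\end{hypo}

The function $T$ in (iii) is unique and obeys $T(\bar z)=\ol{T(z)}$, so $S_-$ is admissible. The eigenvalue terms in $\dot M^\pm$ decay
exponentially as $n\to\pm\infty$. Hence (iv) only concerns the Fourier coefficients of $yR_\pm$.

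\section{Inverse scattering theory}
\label{secINV}

We can now prove our first main result.

\begin{theorem}\label{thmmain}
The map $H\mapsto S_+(H)$ is a bijection from the Jacobi operators satisfying Hypothesis~\ref{hypH} onto the sets satisfying
Hypothesis~\ref{hypS}. Moreover, for every real $s\ge1$ and either sign,
\[
\sum_{\pm n>0}|n|^sd(n)<\infty\quad\text{if and only if}\quad\sum_{\pm n>0}|n|^s\dot M^\pm(n)<\infty .
\]
\end{theorem}

\begin{proof}
Let $H$ satisfy Hypothesis~\ref{hypH}. Conditions (i)--(iii) were proved in Section~\ref{secSM}. By Lemma~\ref{lemdirect}, Lemma~\ref{leminv}
applies to $S_\pm(H)$ and returns $H_\pm=H$. So the map is injective, and Theorem~\ref{thmequiv} gives (iv) and the statement on moments.

Conversely, let $S_+$ satisfy Hypothesis~\ref{hypS}. By \eqref{integrate}, Lemma~\ref{leminv} applies on both sides. It yields $K_\pm$, $\psi_\pm$,
$H_\pm$, and $\phi_\pm=\ol{\psi_\pm}+R_\pm\psi_\pm$. By Theorem~\ref{thmequiv}, $H_\pm$ satisfies Hypothesis~\ref{hypH} at $\pm\infty$. By \eqref{Kest} we have
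$\psi_\pm-\psi_{q,\pm}=o(|w|^{\pm n})$ for nonreal $z$, so $\psi_\pm$ is the Jost solution of $H_\pm$. We must show that $H_+=H_-$ and that this operator has
the given data.

\emph{Step 1. We have $\phi_+(n)\psi_-(m)/T\in L^1(\nu)$ for all $n,m$.} Only the edges matter. Near $E_l$ let $e_0=1$ if $\chi_l=1$,
and $e_0=\I\zeta$ otherwise. Then $d\nu\asymp|e_0|^2d\zeta$. The functions $\varphi=e_0\phi_+(n)$ and $f=e_0\psi_+(n)$ are of class $H^2$ near $\zeta=0$,
and $\varphi$ is real on the imaginary axis. By Lemma~\ref{lemedge}, $|\zeta|^{-1/4}e_0\psi_-(m)\in L^2$. So it suffices to show
$|\zeta|^{1/4}\varphi/T\in L^2$ near $0$. This is clear if $\alpha_l=0$.

Let $\alpha_l=1$. For small $\delta$ and $0<|\zeta|\le\delta$, $\zeta\in\R$, we have $|\zeta|^{5/4}\le|T|\le|\zeta|^{1/2}$ and $\re r\le-\frac12$, where $r=\chi_lR_+$.
From $\varphi=\chi_l(\bar f+rf)$ we get $\varphi-r\bar\varphi=\chi_l|T|^2\bar f$. Hence
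\[
\re\varphi^2\le-\tfrac12|\varphi|^2+|\zeta||f||\varphi|\le-\tfrac14|\varphi|^2+\zeta^2|f|^2 .
\]
On the other hand, the residue theorem in the half disc gives, as $t\downarrow0$,
\[
\re\int_{-\delta}^\delta\frac{\varphi^2\,d\zeta}{\zeta^2+t^2}=\frac\pi t\,\varphi(\I t)^2+O(1)\ge-C .
\]
So $\int_{-\delta}^\delta|\varphi|^2(\zeta^2+t^2)^{-1}d\zeta$ stays bounded. Thus $\varphi/\zeta\in L^2$, which proves the claim.

\emph{Step 2. We have $H_+=H_-$.} By \eqref{consist}, the function $h=\phi_+(n)/T$ satisfies $\bar h+R_-h=T\psi_+(n)$. By Step~1 and the symmetry $p\mapsto p^*$,
we have $\int\bar h\,\psi_-(m)d\nu=\int h\,\ol{\psi_-(m)}d\nu$. Therefore
\[
\int T\psi_+(n)\psi_-(m)\,d\nu=\int\frac{\phi_+(n)\phi_-(m)}{T}\,d\nu .
\]
Both integrands are regular and integrable, so \eqref{resthm} applies. By \eqref{phi} and \eqref{consist}, the two sides have the same residue at each $\rho_j$.
Hence they have the same residue $I(n,m)$ at $\infty$. The left side shows $I(n,m)=0$ for $n>m$, and the right side shows $I(n,m)=0$ for $n<m$. For $n=m$ the
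left side gives $T(\infty)K_+(n,n)K_-(n,n)>0$, and the right side gives its reciprocal. So $I$ is the identity matrix. Applying $\tau_+$ in $n$ or $\tau_-$
in $m$ multiplies the integrand by $z$. Hence $H_+I=IH_-$, that is, $H_+=H_-=:H$.

\emph{Step 3. We have $S_+(H)=S_+$.} The operator $H$ satisfies Hypothesis~\ref{hypH} and has the Jost solutions $\psi_\pm$. The Wronskian $W_n(\phi_+,\psi_-)$ does not
depend on $n$ and is $O(z^{2n+1})$ at $\infty$ for every $n\in\Z$. So it vanishes. Since $W(\phi_+,\psi_+)=y/\Pi$, we get $\phi_+=T_H\psi_-$, where $T_H$ is the transmission
coefficient of $H$. By \eqref{scat}, $R_+$ is the reflection coefficient of $H$. Comparing \eqref{phi} with \eqref{resid} identifies the eigenvalues and norming
constants.
\end{proof}

\section{The threshold for uniqueness}
\label{secU}

Uniqueness holds beyond Hypothesis~\ref{hypH}. The proof is a Liouville argument of the type going back to Borg and Levinson. It needs estimates only along a
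sequence of scales.

\begin{theorem}\label{thmuniq}
Let $H$ and $\ti H$ satisfy \eqref{summ}, and suppose that
\[
\liminf_{N\to\infty}\frac{\mathfrak m(N)}{\log N}=0,\qquad \mathfrak m(N)=\sum_{n\in\Z}\min(|n|,N)\big(d(n)+\ti d(n)\big).
\]
If $S_+(H)=S_+(\ti H)$, then $H=\ti H$.
\end{theorem}

\begin{proof}
Let $N\to\infty$ along a sequence with $\mathfrak m(N)=o(\log N)$, and put $r=N^{-1}\log N$. Fix an edge, and let $|\zeta|=r$, $\im\zeta\ge0$.
By \eqref{xibound},
\begin{equation}\label{upper}
|f_\pm(\zeta,n)|\le r^{-o(1)}\qquad\text{for fixed }n .
\end{equation}
Since $\sigma(N)/r\le C\mathfrak m(N)/\log N\to0$, we also have $\xi_N\to\mathbf e$. Now run \eqref{system} forward, as
$\xi_{n+1}=(Q^{-1}+O(v(n)))\xi_n$, and use $\|Q^{-k}\|\le C(1+k)\E^{2kr}$. Gronwall's inequality for $|\xi_n|\E^{-2nr}/(1+n)$ gives
\[
|\xi_N|\le CN\E^{2Nr+C\mathfrak m(N)}|\xi_0|=N^{3+o(1)}|\xi_0| .
\]
So $\max(|f_\pm(0)|,|f_\pm(\pm1)|)\ge r^4$ for large $N$. We have $G(z,m,n)=f_-(m)f_+(n)/W(f_-,f_+)$ for $m\le n$, and $|G|\le1/|\im z|$. Hence
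\begin{equation}\label{Wbound}
C^{-1}r^8|\im\zeta^2|\le|W(f_-,f_+)|\le r^{-o(1)} .
\end{equation}
The same bounds hold for $\ti H$.

We need the following observation. Let $h$ be holomorphic in a punctured disc around $\zeta=0$, with $|h|\le r^{-C}/|\im\zeta^2|$ on our circles.
Then $h$ has at most a pole at $0$. Indeed, for a large fixed $k$, the function $\zeta^k(1-r^4/\zeta^4)h$ is uniformly bounded on $|\zeta|=r$ and on a fixed outer circle.
Now apply the maximum principle and let $r\to0$.

The quotient $\beta=T/\ti T$ is holomorphic and zero free in $\Omega$. Away from the edges it is continuous and unimodular on $\partial\Omega$. So $\beta(p^*)=1/\beta(p)$
extends it to $\M$ without the edges. By \eqref{Wbound} and the observation it has at most poles at the edges, and $|\beta|=1$ on $\partial\Omega$ excludes these. Thus $\beta$ is
constant. As $\beta(\infty)>0$, we get $T=\ti T$.

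Fix $n$ and consider
\[
P(z)=\frac{T\,\Pi}{y}\big(\psi_+(n)\ti\psi_-(n)-\psi_-(n)\ti\psi_+(n)\big).
\]
By \eqref{resid} it has no poles at the $\rho_j$. By \eqref{scat}, on $\partial\Omega$,
\begin{equation}\label{Pband}
P=\frac\Pi y\Big(\psi_+(n)\ol{\ti\psi_+(n)}-\ol{\psi_+(n)}\ti\psi_+(n)\Big),
\end{equation}
which takes equal values on the two sides of the bands. So $P$ is holomorphic in $\C\setminus\{E_0,\dots,E_{2g+1}\}$. By \eqref{upper}, \eqref{Wbound}, and the observation, it
has at most poles at the edges. A pole in $z$ would force $|P|\ge C^{-1}r^{-2}$ at $\zeta=r$. But \eqref{upper} and \eqref{Pband} give $|P|\le r^{-1-o(1)}$ there. Hence $P$ is
entire. Since $P=O(1/z)$, it vanishes.

Thus $\psi_+(n)/\psi_-(n)=\ti\psi_+(n)/\ti\psi_-(n)$ for all $n$. The expansion
\[
\frac{\psi_+(n+1)\psi_-(n)}{\psi_+(n)\psi_-(n+1)}=\frac{a(n)^2}{z^2}\Big(1+\frac{b(n)+b(n+1)}{z}+O(z^{-2})\Big)
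\]
shows that $a=\ti a$ and that $(-1)^n(b(n)-\ti b(n))$ is constant. As $b-\ti b\to0$, we get $b=\ti b$.
\end{proof}

Next we show that the phenomenon of \cite{adm} occurs on every background. Our examples have an eigenvalue at a band edge, to which the scattering data attach
no norming constant.

\begin{lemma}\label{lemex}
For every $H_q$ there are distinct Jacobi operators $H_\gamma$, $\gamma\ge0$, with
$|a_\gamma(n)-a_q(n)|+|b_\gamma(n)-b_q(n)|=O(n^{-2})$, which all have the same $S_+$, $S_-$, and $T$.
\end{lemma}

\begin{proof}
Let $E=E_{2g+1}$ and $u_q(n)=\psi_q(E,n)$. This solution is positive, and $u_q(n)^2=\Pi_n(E)/\Pi(E)\asymp1$. Put $k(n)=a_q(n)u_q(n)u_q(n+1)$ and
\[
V(n)=\sum_{m\ge n}\frac{1}{m^3k(m)}\quad(n\ge1),\qquad V(n)=\sum_{m<n}\frac1{|m|^3k(m)}\quad(n\le0).
\]
Then $u=u_qV$ is positive, $u(n)\asymp n^{-2}$ as $|n|\to\infty$, and
\[
u_q(n)\big((\tau_q-E)u\big)(n)=k(n)\big(V(n+1)-V(n)\big)-k(n-1)\big(V(n)-V(n-1)\big)
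\]
is $O(n^{-4})$. Set $a=a_q$ and $b=b_q-((\tau_q-E)u)/u$. Then $\tau u=Eu$ and $b-b_q=O(n^{-2})$.

We apply the double commutation method of Gesztesy and Teschl \cite{gt} at $E$. Let $\theta(n)=1+\gamma\sum_{m\le n}u(m)^2$ and
$t(n)=\gamma a(n)u(n)u(n+1)/\theta(n)$, and define
\[
a_\gamma(n)=a(n)\frac{\sqrt{\theta(n-1)\theta(n+1)}}{\theta(n)},\qquad b_\gamma(n)=b(n)+t(n)-t(n-1).
\]
These coefficients differ from $a$, $b$ by $O(n^{-4})$. The operators are distinct, because $t(0)=\sum_{n\le0}(b_\gamma(n)-b(n))$ is strictly increasing in $\gamma$.

Let $\tau\psi=z\psi$ with $z\ne E$, and put $\Gamma(n)=W_n(u,\psi)/(z-E)$. Then $\Gamma(n)-\Gamma(n-1)=u(n)\psi(n)$. Substitution shows that
\[
\psi_\gamma(n)=\frac{\theta(n)\psi(n)-\gamma u(n)\Gamma(n)}{\sqrt{\theta(n-1)\theta(n)}}
\]
satisfies $\tau_\gamma\psi_\gamma=z\psi_\gamma$ and
\begin{equation}\label{norms}
\psi_\gamma(n)^2=\psi(n)^2-\gamma\Big(\frac{\Gamma(n)^2}{\theta(n)}-\frac{\Gamma(n-1)^2}{\theta(n-1)}\Big).
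\end{equation}
Moreover, $\psi_\gamma(n)-\psi(n)=O(n^{-4})(|\psi(n)|+|\psi(n+1)|)$ as $|n|\to\infty$. So the linear map $\psi\mapsto\psi_\gamma$ is injective and sends Jost solutions to Jost
solutions. Hence it preserves the relations \eqref{scat} and the eigenvalues $\rho_j$. Summing \eqref{norms} shows that it preserves the norming constants.
\end{proof}

In particular, Theorem~\ref{thmmain} becomes false if $o(1/N)$ is replaced by $O(1/N)$. We arrive at our second main result.

\begin{theorem}\label{thmweight}
Let $H_q\in\T$, and let $\omega\not\equiv0$ be concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$. The following are equivalent.

(a) $\sum_{n\ge1}\omega(n)/n^2=\infty$.

(b) $H\mapsto S_+(H)$ is injective on the operators satisfying \eqref{summ} and $\sum_n\omega(|n|)d(n)<\infty$.

(c) $H\mapsto S_+(H)$ is injective on the operators satisfying
\[
\sum_{n\in\Z}\omega(|n|)\big(|a(n)-a_q(n)|+|b(n)-b_q(n)|\big)<\infty .
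\]
\end{theorem}

\begin{proof}
The class in (c) is contained in the one in (b), so (b) implies (c). If (a) fails, the operators of Lemma~\ref{lemex} lie in the class in (c). So (c) implies (a).

Assume (a), and take two operators as in (b). If $\inf_n\omega(n)/n>0$, then $\mathfrak m$ is bounded. Otherwise the increments of $\omega$ tend to zero, and
\[
\omega(n)=\sum_{N\ge1}\lambda_N\min(n,N),\qquad \lambda_N=2\omega(N)-\omega(N-1)-\omega(N+1)\ge0,
\]
with $\sum_N\lambda_N=\omega(1)$. Thus $\sum_N\lambda_N\mathfrak m(N)<\infty$. Since $\sum_n\min(n,N)/n^2\le2+\log N$, condition (a) gives $\sum_N\lambda_N\log N=\infty$.
In both cases $\liminf\mathfrak m(N)/\log N=0$, and Theorem~\ref{thmuniq} applies.
\end{proof}

\end{document}
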